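\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sa}{{\rm sa}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\opdist}{{\rm dist_{op}}}
\newcommand{\sdist}{{\rm dist_s}}
\newcommand{\Hdist}{{\rm dist}_{\rm H}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[Operator Gromov-Hausdorff distance]{An elementary approach to operator
Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerr and Li that operator
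Gromov-Hausdorff distance equals complete distance. It works directly from the
definitions and the Hahn-Banach and Banach-Alaoglu theorems, and quotes no
result about quantum metric spaces. The same construction shows that this
distance is a complete metric, without amalgamated sums or inductive limits.
We also shorten the proof that the limits of Lip-normed matrix algebras are
precisely the $1$-exact Lip-normed operator systems.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's quantum Gromov-Hausdorff distance \cite{GHDQMS} has two natural
refinements for operator systems. Kerr's complete distance $\sdist$
\cite{MQGHD} compares matrix state spaces by means of a Lip-norm on the direct
sum. The operator Gromov-Hausdorff distance $\opdist$ of Kerr and Li \cite{KL}
compares the unit balls of the two Lip-norms inside a common operator system.
The main theorem of \cite{KL} (Theorem~3.7 there) is that $\opdist = \sdist$.

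Kerr and Li obtain this by adapting Li's argument for order-unit spaces
\cite[Prop.\ 4.7]{OUQGHD}. The established way of passing from a common
embedding to a Lip-norm on the direct sum (see \cite[Sect.\ 3]{MQGHD}) is
Rieffel's theorem on bridges \cite[Thm.\ 5.2]{GHDQMS}, which in turn depends on
his characterization of Lip-norms by finite radius and total boundedness
\cite{MSACG}. To show that $\opdist$ is a complete metric, Kerr and Li also
construct amalgamated sums of operator systems inside full amalgamated free
products, take inductive limits by the Choi-Effros theorem, and compare
$\opdist$ with auxiliary distances. Guido and Isola \cite{GI} proved
completeness independently by developing a Lipschitz version of the
ultraproduct.

Our purpose is to remove this machinery. We organize the proof of the equality
around one inequality linking a Lip-norm with an embedding. It bounds both
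Hausdorff distances, and either of the two objects can be completed to a pair
satisfying it. The two constructions involved are not new: the seminorm in
Lemma~\ref{L-lipnorm} is Rieffel's, as used by Kerr together with extension of
matrix states \cite[Sect.\ 3]{MQGHD}, and the representation over nearby states
in Lemma~\ref{L-embedding} follows \cite{OUQGHD,KL}. What changes is their
justification. The bridge theorem and the theory behind it are replaced by a
one-line identity for convex combinations of states, and no topology on the
higher matrix state spaces is needed.

The saving is greater in the accompanying results. Using families of nearby
matrix states in place of pairs puts a whole sequence of systems inside one
product of matrix algebras, and this does all the work of amalgamated sums and
inductive limits in the proof that $\opdist$ is a complete metric. For matrix
approximability, two applications of one factorization theorem give the
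required unital completely positive maps, from which the approximating Lip-norm
can be written down.

Section~\ref{S-distance} contains the definitions and the entire proof of the
main theorem. Section~\ref{S-complete} treats the metric axioms and
completeness, and Section~\ref{S-matrix} treats matrix approximability. We do
not revisit the results of \cite{KL} on $C^*$-algebras, nonseparability, or
genericity. Our reference for operator systems is \cite{Pau}. As in \cite{KL},
operator systems may be incomplete, and Lip-norms may take the value $+\infty$
and need not be lower semicontinuous.

\section{Operator Gromov-Hausdorff distance}\label{S-distance}

For an operator system $X$, let $X_\sa$ be its self-adjoint part and $S_n(X)$
the set of unital completely positive (u.c.p.)\ maps $X\to M_n$. These maps are
the {\it matrix states} of $X$, and $S(X)=S_1(X)$ is the weak$^*$ compact state
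space. A seminorm $L:X_\sa\to[0,\infty]$ with $L(1)=0$ determines
$$ \rho_{L,n}(\varphi,\psi)=\sup\{\|\varphi(x)-\psi(x)\| : x\in X_\sa,\
L(x)\leq 1\} \qquad (\varphi,\psi\in S_n(X)). $$
It is a {\it Lip-norm} if $\rho_L=\rho_{L,1}$ is a metric inducing the weak$^*$
topology on $S(X)$. The pair $(X,L)$ is then a {\it Lip-normed operator
system}. We put $\cE(X)=\{x\in X_\sa : L(x)\leq 1\}$ and write $\diam(X)$ for
the diameter of the compact metric space $(S(X),\rho_L)$.

Fix Lip-normed operator systems $(X,L_X)$ and $(Y,L_Y)$. A Lip-norm $L$ on
$(X\oplus Y)_\sa$ is {\it admissible} if $L_X(x)=\inf_y L(x,y)$ and
$L_Y(y)=\inf_x L(x,y)$. Regarding matrix states of $X$ and $Y$ as matrix states
of $X\oplus Y$ through the coordinate projections, we set
$$ d(L)=\sup_{n\in\Nb}\Hdist^{\rho_{L,n}}(S_n(X),S_n(Y)), $$
where $\Hdist$ is Hausdorff distance. A {\it joint embedding} $h$ is a pair of
unital complete order embeddings $h_X:X\to V$ and $h_Y:Y\to V$ into some
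operator system $V$. Using the norm of $V$, we set
$$ d(h)=\Hdist(h_X(\cE(X)),h_Y(\cE(Y))). $$
The two distances are
$$ \sdist(X,Y)=\inf_L d(L),\qquad \opdist(X,Y)=\inf_h d(h), $$
with $L$ ranging over admissible Lip-norms and $h$ over joint embeddings.

We need two textbook facts, the second being the matrix-valued case of
Arveson's extension theorem \cite[Ch.\ 6]{Pau}. We include the usual proofs.

\begin{lemma}\label{L-states}
Let $X$ be an operator subsystem of an operator system $V$.
\begin{enumerate}
\item[(i)] If $[x_{kl}]\in M_m(X)$ and $[\varphi(x_{kl})]\geq 0$ for every
matrix state $\varphi$ of $X$, then $[x_{kl}]\geq 0$.
\item[(ii)] Every $\varphi\in S_n(X)$ extends to some
$\tilde\varphi\in S_n(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent $X$ on a Hilbert space. Given vectors $\xi_1,\dots,\xi_m$, not
all zero, compression to their span is a matrix state. Hence
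$\sum_{k,l}\langle x_{kl}\xi_l,\xi_k\rangle\geq 0$.

(ii) The functional $s([x_{ij}])=\sum_{i,j}\langle\varphi(x_{ij})e_j,e_i\rangle$
on $M_n(X)$ is positive, so $\|s\|=s(1)$. Extend it to $M_n(V)$ with the same
norm. The extension, still denoted $s$, is positive, and the formula
$\tilde\varphi(v)=[s(e_{ij}\otimes v)]_{i,j}$ extends $\varphi$. If
$v=[v_{kl}]\in M_m(V)$ is positive and $\alpha$ is the matrix with rows
$\xi_1,\dots,\xi_m\in\Cb^n$, then
$\sum_{k,l}\langle\tilde\varphi(v_{kl})\xi_l,\xi_k\rangle
=s(\alpha^*v\alpha)\geq 0$.
\end{proof}

\begin{definition}
Let $r>0$. An admissible Lip-norm $L$ and a joint embedding $h$ are
{\it $r$-compatible} if
$$ \|h_X(x)-h_Y(y)\|\leq r \quad\text{whenever } L(x,y)\leq 1 . $$
\end{definition}

\begin{lemma}\label{L-compatible}
If $L$ and $h$ are $r$-compatible, then $d(h)\leq r$ and $d(L)\leq r$.
\end{lemma}

\begin{proof}
Let $x\in\cE(X)$ and $0<t<1$. By admissibility there is a $y$ with
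$L(tx,y)\leq 1$, and this $y$ belongs to $\cE(Y)$. So the distance from
$h_X(tx)$ to $h_Y(\cE(Y))$ is at most $r$. Letting $t\to 1$ gives the same
bound for $h_X(x)$.

Let $\varphi\in S_n(X)$. By Lemma~\ref{L-states}(ii) we can write
$\varphi=\tilde\varphi\circ h_X$ with $\tilde\varphi\in S_n(V)$. As
$\tilde\varphi$ is contractive,
$\rho_{L,n}(\varphi,\tilde\varphi\circ h_Y)\leq r$.

Both arguments also apply with $X$ and $Y$ interchanged.
\end{proof}

\begin{lemma}\label{L-embedding}
Every admissible Lip-norm $L$ with $d(L)<r$ is $r$-compatible with some joint
embedding.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of triples $(n,\varphi,\psi)$ with $\varphi\in S_n(X)$,
$\psi\in S_n(Y)$, and $\rho_{L,n}(\varphi,\psi)<r$. Map $X$ and $Y$ into the
$C^*$-algebra $\prod_{(n,\varphi,\psi)\in\Omega}M_n$ of bounded families by
$$ h_X(x)=(\varphi(x))_{(n,\varphi,\psi)},\qquad
h_Y(y)=(\psi(y))_{(n,\varphi,\psi)} . $$
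Since $d(L)<r$, every matrix state of $X$ or $Y$ occurs as a coordinate, so
these are unital complete order embeddings by Lemma~\ref{L-states}(i). The
required inequality holds in each coordinate by the definition of $\Omega$.
\end{proof}

\begin{lemma}\label{L-lipnorm}
Every joint embedding $h$ with $d(h)<r$ is $r$-compatible with some admissible
Lip-norm.
\end{lemma}

\begin{proof}
Identify $X$ and $Y$ with their images in $V$ and put
$$ L(x,y)=\max\big(L_X(x),\,L_Y(y),\,r^{-1}\|x-y\|\big). $$
Clearly $L(1,1)=0$ and the compatibility inequality holds. If $c>L_X(x)$, there
is a $y\in\cE(Y)$ with $\|c^{-1}x-y\|<r$, and then $L(x,cy)\leq c$. Thus
$\inf_y L(x,y)=L_X(x)$, and symmetrically for $L_Y$.

It remains to see that $L$ is a Lip-norm. Every state $\mu$ of $X\oplus Y$ is
in the range of the map
$$ q:[0,1]\times S(X)\times S(Y)\to S(X\oplus Y),\qquad
q(t,\sigma,\omega)=t\sigma+(1-t)\omega , $$
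with $t=\mu(1,0)$. For $\mu=q(t,\sigma,\omega)$ and
$\mu'=q(t',\sigma',\omega')$ we have
\begin{equation}\label{E-identity}
\mu'-\mu=t(\sigma'-\sigma)+(1-t)(\omega'-\omega)+(t'-t)(\sigma'-\omega').
\end{equation}
Comparing $\sigma'$ and $\omega'$ with the two restrictions of one state of $V$
gives $\rho_L(\sigma',\omega')\leq C:=\diam(X)+r+\diam(Y)$. Hence
$$ \rho_L(\mu,\mu')\leq\rho_{L_X}(\sigma,\sigma')+\rho_{L_Y}(\omega,\omega')
+C|t-t'| . $$
So $\rho_L$ is finite, and $q$ is continuous for $\rho_L$ as well as for the
weak$^*$ topology.

If $\rho_L(\mu,\mu')=0$, then $\mu$ and $\mu'$ agree wherever $L$ is finite.
Evaluating at $(1,0)$ gives $t=t'$. Evaluating on $\cE(X)\times\{0\}$ and
$\{0\}\times\cE(Y)$ then gives
$t\rho_{L_X}(\sigma,\sigma')=(1-t)\rho_{L_Y}(\omega,\omega')=0$, so that
$\mu=\mu'$ by \eqref{E-identity}. Both topologies on $S(X\oplus Y)$ are
therefore Hausdorff. A continuous surjection from a compact space to a
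Hausdorff space is a quotient map, so both equal the quotient topology defined
by $q$.
\end{proof}

\begin{theorem}[{\cite[Thm.\ 3.7]{KL}}]\label{T-main}
The equality $\opdist(X,Y)=\sdist(X,Y)$ holds for all Lip-normed operator
systems $(X,L_X)$ and $(Y,L_Y)$.
\end{theorem}

\begin{proof}
If either distance is less than $r$, then Lemma~\ref{L-embedding} or
Lemma~\ref{L-lipnorm} gives an $r$-compatible pair. By
Lemma~\ref{L-compatible}, both distances are then at most $r$.
\end{proof}

\section{Completeness}\label{S-complete}

From here on we do use Rieffel's form of the Arzel\`a-Ascoli theorem
\cite[Thm.\ 1.8]{MSACG}: a seminorm $L$ on $X_\sa$ with $L(1)=0$ is a Lip-norm
if and only if it is finite on a dense subspace and its unit ball has totally
bounded image in $X_\sa/\Rb 1$. (The density condition says that $\rho_L$
separates states.)

Call a nonempty set $E\subseteq V_\sa$ a {\it Lip-ball} if it is convex,
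$E=-E=E+\Rb 1$, and its image in $V_\sa/\Rb 1$ is totally bounded. Bounded
subsets of a Lip-ball are totally bounded. By Rieffel's theorem, $\cE(X)$ is a
Lip-ball with dense complex span in $X$. Conversely, the Minkowski functional
of a Lip-ball $E$ makes the complex span $Z$ of $E$ a Lip-normed operator
system with $E\subseteq\cE(Z)\subseteq\overline{E}$ (compare
\cite[Lemma 4.1]{OUQGHD}). In particular, $E$ can stand in for $\cE(Z)$ when
computing Hausdorff distances.

The closure of $L_X$ is the seminorm on $\overline{X}_\sa$ whose unit ball is
the closure of $\cE(X)$ in the completion $\overline{X}$. Thus $X$ and $Y$ are
{\it isometric} in the sense of \cite{KL} exactly when some unital complete
order isomorphism $\overline{X}\to\overline{Y}$ carries $\overline{\cE(X)}$
onto $\overline{\cE(Y)}$.

The next lemma replaces amalgamated sums and inductive limits. The limiting
arguments which follow it are of the same kind as those in \cite{KL}.

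\begin{lemma}\label{L-tree}
Let $X_0,X_1,\dots$ be a finite or infinite sequence of Lip-normed operator
systems. For each $k\geq 1$ let $0\leq p(k)<k$ and
$r_k>\opdist(X_{p(k)},X_k)$. Then there are unital complete order embeddings
$h_k$ of the $X_k$ into one unital $C^*$-algebra $V$ such that
$$ \Hdist\big(h_{p(k)}(\cE(X_{p(k)})),h_k(\cE(X_k))\big)\leq r_k
\qquad (k\geq 1). $$
\end{lemma}

\begin{proof}
By Theorem~\ref{T-main} there are admissible Lip-norms $L_k$ on
$(X_{p(k)}\oplus X_k)_\sa$ with $d(L_k)<r_k$. Let $\Omega$ be the set of tuples
$(n,\varphi_0,\varphi_1,\dots)$ such that $\varphi_k\in S_n(X_k)$ for all $k$
and $\rho_{L_k,n}(\varphi_{p(k)},\varphi_k)<r_k$ for $k\geq 1$. Put
$V=\prod_\Omega M_n$ and $h_k(x)=(\varphi_k(x))_\Omega$.

The edges $\{p(k),k\}$ form a tree. Any matrix state of any $X_j$ therefore
occurs in some tuple, since we can choose the other entries successively,
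moving away from the vertex $j$. By Lemma~\ref{L-states}(i) each $h_k$ is a
unital complete order embedding. The pair $(h_{p(k)},h_k)$ is $r_k$-compatible
with $L_k$, so Lemma~\ref{L-compatible} gives the estimate.
\end{proof}

\begin{theorem}[{\cite[Thms.\ 3.4 and 4.1]{KL}; see also \cite{MQGHD,GI}}]
\label{T-complete}
The distance $\opdist$ is a complete metric on the set of isometry classes of
Lip-normed operator systems.
\end{theorem}

\begin{proof}
Symmetry is clear, and the triangle inequality follows from Lemma~\ref{L-tree}
for three systems with $p(k)=k-1$. The distance is finite because joint
embeddings exist (take $x\mapsto x\otimes 1$ and $y\mapsto 1\otimes y$) and
every Lip-ball is at finite Hausdorff distance from $\Rb 1$. Isometric systems
are at distance zero, as one sees by taking $V=\overline{Y}$.

Suppose that $\opdist(X,Y)=0$. Apply Lemma~\ref{L-tree} with $X_0=Y$ and with
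$X_k=X$, $p(k)=0$, and $r_k=1/k$ for $k\geq 1$. Identify $\overline{Y}$ with
the closure of $h_0(Y)$ in $V$, and extend the other $h_k$ to $\overline{X}$.
Put $E=\overline{\cE(X)}$ and $F=\overline{\cE(Y)}$, and fix a free ultrafilter
$\cU$ on $\Nb$. Every bounded sequence in $E$ or $F$ converges along $\cU$ to a
point of the same set.

For $x\in E$ the sequence $h_k(x)$ is bounded and its distance to $F$ tends to
zero, so $h(x)=\lim_\cU h_k(x)$ exists and lies in $F$. Since the $h_k$ are
isometric and $E$ has dense span, the limit exists on all of $\overline{X}$. It
defines a unital complete isometry, and hence a complete order embedding,
$h:\overline{X}\to\overline{Y}$. Given $y\in F$, choose $x_k\in E$ with
$h_k(x_k)\to y$. The $x_k$ are bounded, and $x=\lim_\cU x_k\in E$ satisfies
$h(x)=y$. Thus $h(E)=F$. It follows that $h$ is surjective and that $X$ and $Y$
are isometric.

For completeness it suffices to find a limit for a sequence satisfying
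$\opdist(X_{k-1},X_k)<2^{-k}$. Apply Lemma~\ref{L-tree} with $p(k)=k-1$ and
$r_k=2^{-k}$, and put $E_k=h_k(\cE(X_k))$. Let $E_\infty$ be the set of limits
in $V$ of convergent sequences $(x_j)$ with $x_j\in E_j$. Any $x_k\in E_k$ can
be continued to such a sequence with $\|x_j-x_{j-1}\|\leq 2^{1-j}$ for $j>k$.
Also $\Hdist(E_j,E_k)\leq 2^{-k}$ for $j>k$. These two facts give
$\Hdist(E_k,E_\infty)\leq 2^{1-k}$. In particular $E_\infty$ is nonempty and
totally bounded modulo $\Rb 1$. It inherits the other properties of a Lip-ball
from the $E_k$. Its span is therefore a Lip-normed operator system $Z$ with
$\opdist(X_k,Z)\leq 2^{1-k}$.
\end{proof}

\section{Matrix approximability}\label{S-matrix}

An operator system $X$ is {\it $1$-exact} if, for each finite-dimensional
subspace $F\subseteq X$ and each $\lambda>1$, some injective linear map
$\alpha$ from $F$ to a matrix algebra satisfies
$\|\alpha\|_\cb\|\alpha^{-1}\|_\cb\leq\lambda$.

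We use the factorization theorem of Haagerup, Paulsen, and Wittstock
\cite[Thms.\ 8.2 and 8.4]{Pau}. It states that if $F$ is a subspace of a unital
$C^*$-algebra $A$ and $\alpha:F\to\cB(\cH)$ has $\|\alpha\|_\cb=1$, then there
are a unital representation $\pi:A\to\cB(\cK)$ and isometries $v,w:\cH\to\cK$
with $\alpha(x)=v^*\pi(x)w$ for $x\in F$. The following lemma is equivalent to
\cite[Lemma 5.1]{KL}. The second half of our proof is a familiar perturbation
argument for unital maps; compare \cite[App.\ B]{BO}.

\begin{lemma}\label{L-factor}
Let $X\subseteq\cB(\cH)$ be a $1$-exact operator system, $F\subseteq X$ a
finite-dimensional subspace containing $1$, and $\delta>0$. Then there are
u.c.p.\ maps $\varphi:X\to M_n$ and $\psi:M_n\to\cB(\cH)$ with
$\|\psi(\varphi(x))-x\|\leq\delta\|x\|$ for $x\in F$.
\end{lemma}

\begin{proof}
Let $\lambda>1$ and take an injective $\alpha:F\to M_m$ with $\|\alpha\|_\cb=1$
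and $\|\alpha^{-1}\|_\cb\leq\lambda$. Factor it as $v^*\pi(\cdot)w$ with $\pi$
a unital representation of $\cB(\cH)$. Let $\varphi:X\to M_n$ be the
compression of $\pi|_X$ to the finite-dimensional space $v\Cb^m+w\Cb^m$. Then
$\varphi$ is u.c.p., and $\alpha(x)=v^*\varphi(x)w$ for $x\in F$. So
$\varphi|_F$ has the unital inverse $\beta(a)=\alpha^{-1}(v^*aw)$ on
$\varphi(F)$, and $c=\|\beta\|_\cb$ lies in $[1,\lambda]$.

Now factor $c^{-1}\beta$ as $v_1^*\pi_1(\cdot)w_1$ with $\pi_1$ a unital
representation of $M_n$, and let $\psi$ be the u.c.p.\ map
$w_1^*\pi_1(\cdot)w_1$. Evaluating at $1$ gives $v_1^*w_1=c^{-1}1$, whence
$\|w_1-v_1\|^2=2-2c^{-1}$. For $x\in F$ we have
$$ \psi(\varphi(x))-x=(w_1-v_1)^*\pi_1(\varphi(x))w_1-(1-c^{-1})x . $$
This has norm at most $\big(\sqrt{2-2\lambda^{-1}}+1-\lambda^{-1}\big)\|x\|$,
so it suffices to take $\lambda$ close to $1$.
\end{proof}

\begin{theorem}[{\cite[Thm.\ 5.3]{KL}}]\label{T-exact}
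Each of the following conditions on a Lip-normed operator system $(X,L)$
implies the other two:
\begin{enumerate}
\item[(i)] $X$ is $1$-exact,
\item[(ii)] $(X,L)$ is a $\opdist$-limit of Lip-normed operator subsystems of
matrix algebras,
\item[(iii)] $(X,L)$ is a $\opdist$-limit of Lip-normed matrix algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). Let $X\subseteq\cB(\cH)$ and $\varepsilon>0$. Choose a
finite set $Q\subseteq\cE(X)$ such that $Q+\Rb 1$ is $\varepsilon$-dense in
$\cE(X)$. Lemma~\ref{L-factor} gives u.c.p.\ maps $\varphi$ and $\psi$ for
which $\|\psi(\varphi(x))-x\|$ is at most $\varepsilon$ on $Q$, and hence at
most $3\varepsilon$ on $\cE(X)$. Give $M_n$ the Lip-norm determined by the
Lip-ball
$$ \varphi(\cE(X))+\{b\in(M_n)_\sa : \|b\|\leq\varepsilon\}. $$
The graph maps $h_X(x)=(x,\varphi(x))$ and $h_{M_n}(a)=(\psi(a),a)$ are unital
complete order embeddings into $\cB(\cH)\oplus M_n$. For $x\in\cE(X)$ and
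$\|b\|\leq\varepsilon$,
$$ \|h_X(x)-h_{M_n}(\varphi(x)+b)\|
=\max\big(\|x-\psi(\varphi(x))-\psi(b)\|,\|b\|\big)\leq 4\varepsilon . $$
Therefore $\opdist(X,M_n)\leq 4\varepsilon$.

(iii)$\Rightarrow$(ii). This is immediate.

(ii)$\Rightarrow$(i). We use the usual small perturbation argument, as in
\cite{KL}. By Lemma~\ref{L-tree} with $p(k)=0$, we can place $X$ and copies
$Y_k$ of subsystems of matrix algebras in one $C^*$-algebra so that
$\Hdist(\cE(X),\cE(Y_k))\to 0$. The elements of $X$ whose distance to $Y_k$
tends to zero form a closed subspace containing $\cE(X)$, and so they exhaust
$X$.

Let $F\subseteq X$ have basis $x_1,\dots,x_d$ and dual basis $f_1,\dots,f_d$,
and let $0<\delta<1$. For large $k$ there are $y_j\in Y_k$ with
$\sum_j\|f_j\|\|x_j-y_j\|\leq\delta$. The completely bounded norm of a
functional equals its norm, so $\alpha(x)=\sum_j f_j(x)y_j$ differs from the
inclusion of $F$ by at most $\delta$ in completely bounded norm. Hence
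$\alpha:F\to Y_k$ is injective and
$\|\alpha\|_\cb\|\alpha^{-1}\|_\cb\leq(1+\delta)/(1-\delta)$. Letting
$\delta\to 0$ proves (i).
\end{proof}

\begin{remark}
Kerr \cite[Sect.\ 3]{MQGHD} used factorizations as in Lemma~\ref{L-factor} to
put a quotient Lip-norm on $\varphi(X)$, and \cite[Lemma 5.2]{KL} extends that
Lip-norm to $M_n$. Adding a small norm ball to $\varphi(\cE(X))$ performs both
steps at once. A related use of Minkowski functionals for finite-dimensional
approximation appears in \cite{Lat}.
\end{remark}

\end{document}
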